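# The second term in the large-time behaviour of fractional diffusions on manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papageorgiou proved that on a manifold with nonnegative Ricci curvature, solutions of the fractional heat equation and of the Caffarelli–Silvestre extension problem behave for large time like the mass times the fundamental solution. We find the next term of the expansion on every such manifold, for all data with a finite first moment. It is given explicitly by the harmonic functions of linear growth, and it yields the exact asymptotic constant of the $L^1$ error. No assumption on volume growth or on tangent cones at infinity is needed, and the ordinary heat equation is included. Under the Li–Yau estimates alone, we determine exactly which data attain the known rate. On a general stochastically complete manifold, we determine exactly when $L^1$ convergence holds for the two nonlocal problems.

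## 1. Introduction

### 1.1 Setting

Let $X$ be a complete, connected, noncompact Riemannian manifold of dimension $n$, with volume measure $\mu$, heat kernel $h_s$ and heat semigroup $P_s=e^{s\Delta}$. Fix $o\in X$, and write $|x|=d(x,o)$ and $V(x,r)=\mu(B(x,r))$.

Let $\rho$ be a probability measure on $(0,\infty)$ with $\int a^{-J}\rho(da)<\infty$ for all $J>0$. For a finite signed measure $\nu$ on $X$, for instance $\nu=f\mu$ with $f\in L^1$, put
$$
\psi_r(x,y)=\int_0^\infty h_{r^2a}(x,y)\,\rho(da),\qquad K_r\nu(x)=\int_X\psi_r(x,y)\,d\nu(y).
$$
Also put $\kappa=\int(\pi a)^{-1/2}\rho(da)$. By the subordination formulas (see [P, §3]), $K_r\nu$ is the solution at time $t$ of the following problems.

| Equation | $r$ | $\rho$ | $\kappa$ |
|---|---|---|---|
| $\partial_tw=\Delta w$ | $t^{1/2}$ | $\delta_1$ | $1/\sqrt\pi$ |
| $\partial_tw+(-\Delta)^{\alpha/2}w=0$, $0<\alpha<2$ | $t^{1/\alpha}$ | $\int e^{-\lambda a}\rho(da)=e^{-\lambda^{\alpha/2}}$ | $\frac2\pi\Gamma(1+\frac1\alpha)$ |
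| $\partial_t^2w+\frac{1-2\sigma}{t}\partial_tw+\Delta w=0$, $0<\sigma<1$ | $t$ | $\frac{a^{-1-\sigma}e^{-1/(4a)}}{4^\sigma\Gamma(\sigma)}\,da$ | $\frac{2\Gamma(\sigma+1/2)}{\sqrt\pi\,\Gamma(\sigma)}$ |

We call the last two the *nonlocal cases*. In these cases, with $\beta=\alpha/2$ or $\beta=\sigma$, the measure $\rho$ has a density satisfying
$$
\rho(a)\le C_J\,a^{-1-\beta}\min(1,a^J)\quad(a,J>0),\qquad \rho(a)\ge c\,a^{-1-\beta}\quad(a\ge1). \tag{1}
$$
For the stable density, see [GS] or [P, §4.3].

We study the error $E_r\nu$ in the following scale-invariant norms:
$$
E_r\nu=K_r\nu-\nu(X)\,\psi_r(\cdot,o),\qquad \|F\|_{p,r}=\big\|V(\cdot,r)^{1-1/p}F\big\|_{L^p},\quad 1\le p\le\infty .
$$

### 1.2 Previous results

Suppose that $\mathrm{Ric}\ge0$ or, more generally, that the two-sided Li–Yau estimates hold. Then $\|E_rf\|_{p,r}\to0$ as $r\to\infty$ for all $f\in L^1$ and all $p$. This is due to Grigor'yan, Papageorgiou and Zhang [GPZ] for the heat equation. In the nonlocal cases it is the main theorem of Papageorgiou [P]. For $f\in C_c$, [P] also gives the bound $O(r^{-\theta})$, where $\theta$ is a Hölder exponent of the heat kernel. One can take $\theta=1$ if $\mathrm{Ric}\ge0$.

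On $\mathbb R^n$, the rate $O(r^{-1})$ holds for data with a finite first moment [V], and higher-order expansions are known [DZ, IKM]. Other recent work treats spaces with an explicit Fourier analysis: symmetric spaces [P2, NRS], the Dunkl Laplacian [Mu], and $\mathbb Z^d$, where Chen and Li [CL] obtain the optimal order $r^{-1}$.

To my knowledge, [GPZ] and [P] remain the best results for general manifolds with $\mathrm{Ric}\ge0$. They identify no second term and do not decide when the rate is attained.

### 1.3 New results

Assume $\mathrm{Ric}\ge0$. Let $\mathcal H$ be the space of Lipschitz harmonic functions vanishing at $o$. By the Cheng–Yau gradient estimate, these are the harmonic functions of at most linear growth vanishing at $o$. The norm $\|u\|=\sup|\nabla u|$ on $\mathcal H$ is Euclidean, and $k=\dim\mathcal H\le n$. These facts go back to [Li, LT] and are reproved in Lemma 3.

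Choose an orthonormal basis $b=(b_1,\dots,b_k):X\to\mathbb R^k$ of $\mathcal H$. Define the *harmonic first moment* and the *dipole profile* by
$$
m(\nu)=\int_X b\,d\nu,\qquad \Phi_r(x)=b(x)\int_0^\infty\frac{h_{r^2a}(x,o)}{2r^2a}\,\rho(da).
$$
Both are zero if $k=0$.

**Theorem A.** *Let $\mathrm{Ric}\ge0$, let $\int(1+|y|)\,d|\nu|(y)<\infty$, and write $m=m(\nu)$.*

1. *For every $1\le p\le\infty$, as $r\to\infty$,*
$$
\big\|K_r\nu-\nu(X)\,\psi_r(\cdot,o)-m\cdot\Phi_r\big\|_{p,r}=o(r^{-1}).
$$
2. *The $L^1$ error satisfies*
$$
\lim_{r\to\infty}r\,\|E_r\nu\|_{L^1}=\kappa\,|m| .
$$
3. *In the nonlocal cases, if $\nu$ has compact support, then*
$$
\frac{K_r\nu(x)}{\psi_r(x,o)}=\nu(X)+\frac{m\cdot\Phi_r(x)}{\psi_r(x,o)}+o\Big(\frac1{r+|x|}\Big)\qquad\text{as } r+|x|\to\infty,
$$
*uniformly in $r>0$ and $x\in X$.*

For example, if $p^\alpha_t$ is the fractional heat kernel, part 2 says that
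$$
\lim_{t\to\infty}t^{1/\alpha}\Big\|e^{-t(-\Delta)^{\alpha/2}}f-\Big(\int f\,d\mu\Big)p^\alpha_t(\cdot,o)\Big\|_{L^1}
=\frac2\pi\,\Gamma\Big(1+\frac1\alpha\Big)\sup_{u\in\mathcal H,\ |\nabla u|\le1}\int uf\,d\mu .
$$

On $\mathbb R^n$ one has $b(x)=x$ and $\Phi_r=-\nabla\psi_r(\cdot,0)$, and the expansion follows from translation invariance. In general there are no translations. Moreover $X$ need not split when $k\ge1$ [KW], so the theorem does not reduce to a product computation. Section 7 shows that $o(r^{-1})$ cannot be replaced by $O(r^{-1-\varepsilon})$ for any fixed $\varepsilon>0$.

**Corollary.** *If $\mathrm{Ric}\ge0$, then for all $x,y\in X$,*
$$
\lim_{r\to\infty}r\,\|\psi_r(\cdot,x)-\psi_r(\cdot,y)\|_{L^1}=\kappa\,|b(x)-b(y)|\le\kappa\,d(x,y).
$$
*For $x\ne y$, equality holds in the last inequality if and only if $X$ splits isometrically as $\mathbb R\times Y$ with $x,y$ on one line $\mathbb R\times\{z\}$.*

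The remaining results need no curvature assumption. Put $G_s(x,y)=V(x,\sqrt s)^{-1}e^{-c\,d(x,y)^2/s}$, and consider the conditions
$$
V(x,R)\le C(R/r)^DV(x,r)\qquad(0<r\le R), \tag{VD}
$$
$$
h_s(x,y)\le C\,G_s(x,y), \tag{U}
$$
$$
|h_s(x,y)-h_s(x,z)|\le C\big(d(y,z)/\sqrt s\big)^\theta G_s(x,y)\qquad(d(y,z)\le\sqrt s). \tag{H}
$$
The two-sided Li–Yau estimates imply all three, for some $\theta\in(0,1]$; see [SC, Theorem 5.4.12] and [GPZ, §2]. Let $[u]_\theta=\sup_{y\ne z}|u(y)-u(z)|/d(y,z)^\theta$, and define
$$
\mathcal N_\theta(\nu)=\sup\Big\{\int u\,d\nu:\ \Delta u=0,\ u(o)=0,\ [u]_\theta\le1\Big\}.
$$

**Theorem B.** *Assume (VD), (U), and (H) with exponent $\theta\in(0,1]$. There are $c,C>0$ such that, whenever $\int(1+|y|^\theta)\,d|\nu|<\infty$ and $1\le p\le\infty$,*
$$
c\,\mathcal N_\theta(\nu)\le\liminf_{r\to\infty}r^\theta\|E_r\nu\|_{p,r}\le\limsup_{r\to\infty}r^\theta\|E_r\nu\|_{p,r}\le C\,\mathcal N_\theta(\nu).
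$$

Thus the rate of [P] is attained when $\mathcal N_\theta(\nu)>0$, and otherwise the error is $o(r^{-\theta})$. If $\mathrm{Ric}\ge0$, then $\mathcal N_1(\nu)=|m(\nu)|$. So when $m\neq0$, the second term in Theorem A has exact order $r^{-1}$ in every norm $\|\cdot\|_{p,r}$.

**Theorem C.** *Let $X$ be stochastically complete and let $\rho$ be absolutely continuous, as in the nonlocal cases. For every finite signed measure $\nu$,*
$$
\lim_{r\to\infty}\|E_r\nu\|_{L^1}=\sup\Big\{\int(u-u(o))\,d\nu:\ \Delta u=0,\ |u|\le1\Big\}. \tag{2}
$$
*In particular, $\|E_rf\|_{L^1}\to0$ for all $f\in L^1$ if and only if all bounded harmonic functions are constant. If (VD) and (U) hold, then for each $\nu$ and each $p\in(1,\infty]$, we have $\|E_r\nu\|_{p,r}\to0$ if and only if $\|E_r\nu\|_{L^1}\to0$.*

For example, the connected sums $\mathbb R^n\#\mathbb R^n$, $n\ge2$, satisfy (VD) and (U) but not the two-sided Li–Yau estimates (see [CD, §5] and [GPZ, §4]). Both conclusions of the main theorem of [P] hold on the parabolic surface $\mathbb R^2\#\mathbb R^2$. Both fail for $n\ge3$, where nonconstant bounded harmonic functions exist.

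Formula (2) is an adaptation of the classical zero–two law and coupling arguments [De, CG, CW]. The main contribution of this paper is Theorem A. Its key point is that the functions in $\mathcal H$ are asymptotic extremals of the reverse Poincaré inequality. The first variation of that inequality around them identifies the second term. The same inequality underlies the recent use of the heat-kernel Fisher metric in [Ge], for a different problem.

## 2. Preliminaries

Constants may change from line to line, including the constant $c$ in $G_s$. Under (VD), at the cost of changing constants, we may interchange $x$ and $y$ in $G_s$ and absorb powers of $d(x,y)/\sqrt s$ into it. Summing over dyadic annuli gives
$$
\int_{d(x,y)\ge L\sqrt s}\Big(1+\frac{d(x,y)}{\sqrt s}\Big)^JG_s(x,y)\,d\mu(x)\le C_Je^{-cL^2}\qquad(L,J\ge0). \tag{3}
$$
Hölder's inequality and (VD) give, for $A\ge1$,
$$
\|F\|_{p,r}\le\|F\|_1^{1/p}\|F\|_{\infty,r}^{1-1/p},\qquad\int_{B(o,Ar)}|F|\,d\mu\le CA^D\|F\|_{p,r}. \tag{4}
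$$

We use the following known results.

**(a)** Under (VD) and (U), $X$ is stochastically complete, and by [Gr],
$$
|\partial_sh_s(x,y)|\le Cs^{-1}G_s(x,y). \tag{5}
$$

**(b)** If $\mathrm{Ric}\ge0$, then (VD) holds with $C=1$ and $D=n$. By [LY] (see also [GPZ, §2]), (U) holds, and
$$
h_s(x,y)\ge\frac{c\,e^{-Cd(x,y)^2/s}}{V(x,\sqrt s)},\qquad|\nabla h_s(x,y)|\le Cs^{-1/2}G_s(x,y), \tag{6}
$$
with the gradient taken in either variable. Integration along geodesics gives (H) with $\theta=1$, and also
$$
\|h_s(\cdot,y)-h_s(\cdot,z)\|_1\le C\,d(y,z)/\sqrt s . \tag{7}
$$

**(c)** If $\mathrm{Ric}\ge0$, the reverse Poincaré inequality [BGL, Theorem 4.7.2] holds:
$$
2s\,|\nabla P_sF|^2\le P_s(F^2)-(P_sF)^2 . \tag{8}
$$
It extends from $C_c^\infty$ to measurable $F$ of polynomial growth. To see this at a point $z$, approximate $F$ in $L^2(G_s(\cdot,z)\mu)$ and use (U) and (6).

**Lemma 1.** *Assume (VD) and (U). If $F$ is smooth and $F,\Delta F$ have polynomial growth, then*
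$$
P_sF=F+\int_0^sP_\tau\Delta F\,d\tau .
$$
*On any stochastically complete manifold, a bounded smooth subharmonic function $F$ satisfies $P_sF\ge F$.*

*Proof.* Let $W$ be the diffusion generated by $\Delta$, started at $x$, and let $T_R$ be its exit time from $B(x,R)$. Dynkin's formula gives
$$
\mathbb E F(W_{s\wedge T_R})=F(x)+\mathbb E\int_0^{s\wedge T_R}\Delta F(W_\tau)\,d\tau .
$$
Letting $R\to\infty$ proves the second assertion. For the first, the strong Markov property and (3) give
$$
\mathbb P(T_R\le s)\le2\sup_{y\in X,\ \tau\le s}\mathbb P_y\big(d(W_\tau,y)\ge R/2\big)\le Ce^{-cR^2/s}.
$$
Hence $\mathbb E[F(W_{T_R});T_R\le s]\to0$. The remaining terms converge by dominated convergence. ∎

**Lemma 2.** *Let $v_j$ be smooth functions on $X$ with $|v_j(y)|\le C|y|^\theta$, and let $R_j\to\infty$. Suppose that $v_j$ has $\theta$-Hölder seminorm at most $\Lambda$ on $B(o,R_j)$, and that $\sup_{B(o,R_j)}|\Delta v_j|\to0$. Then a subsequence converges locally uniformly to a harmonic function $v$ with $v(o)=0$ and $[v]_\theta\le\Lambda$. Along this subsequence, $\int v_j\,d\nu\to\int v\,d\nu$ whenever $\int|y|^\theta d|\nu|<\infty$.*

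*Proof.* The Arzelà–Ascoli theorem gives the subsequence. The limit is harmonic in the sense of distributions, hence smooth. The last assertion is dominated convergence. ∎

## 3. Expansion of the heat kernel

In Sections 3 and 4 we assume $\mathrm{Ric}\ge0$. Part 1 of the next lemma follows the ideas of Li [Li] and Li–Tam [LT]; see also [CCM].

**Lemma 3.**

1. *The norm $\|u\|=\sup|\nabla u|$ on $\mathcal H$ comes from an inner product, and $\dim\mathcal H\le n$.*
2. *For $u\in\mathcal H$, we have $P_su=u$ and $P_s(u^2)(o)\le2s\|u\|^2$. Moreover $P_s(u^2)(o)/(2s)\to\|u\|^2$ as $s\to\infty$.*
3. *For $u\in\mathcal H$, we have $P_s|u|(o)/\sqrt{2s}\to\sqrt{2/\pi}\,\|u\|$ as $s\to\infty$.*

*Proof.* 1. By Bochner's formula, $w=|\nabla u|^2$ is a bounded subharmonic function. By Lemma 1, $P_sw$ increases with $s$ to a function $w_\infty$ with $w\le w_\infty\le\sup w$. By (7), $w_\infty$ is constant. Therefore
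$$
P_s|\nabla u|^2(o)\to\|u\|^2 . \tag{9}
$$
So $\|u\|^2$ is a limit of quadratic forms and satisfies the parallelogram law.

Let $b_1,\dots,b_k$ be any orthonormal family, and let $Q(x)$ be the matrix with entries $\langle\nabla b_i,\nabla b_j\rangle(x)$. Since $|\nabla(\zeta\cdot b)|\le|\zeta|$ for all $\zeta\in\mathbb R^k$, we have $0\le Q\le I$. Also $\operatorname{rank}Q\le n$, so $\operatorname{tr}Q\le n$. By (9), $P_s(\operatorname{tr}Q)(o)\to k$. Hence $k\le n$.

2. Lemma 1 gives $P_su=u$ and $P_s(u^2)(o)=2\int_0^sP_\tau|\nabla u|^2(o)\,d\tau$. Now use (9).

3. We may assume $\|u\|=1$. Put $\delta(s)=1-P_s|\nabla u|^2(o)$, which tends to $0$. For $\lambda\in\mathbb R$, put $\varphi(s)=P_s(e^{i\lambda u})(o)$. Since $\Delta e^{i\lambda u}=-\lambda^2|\nabla u|^2e^{i\lambda u}$, Lemma 1 gives $|\varphi'+\lambda^2\varphi|\le\lambda^2\delta$. As $\varphi(0)=1$,
$$
|\varphi(s)-e^{-\lambda^2s}|\le\lambda^2\int_0^s\delta(\tau)\,d\tau .
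$$
Take $\lambda=\xi/\sqrt{2s}$ with $\xi$ fixed. The right side tends to $0$. By Lévy's continuity theorem, the law of $u/\sqrt{2s}$ under $h_s(o,\cdot)\mu$ converges to the standard normal law. The second moments are at most $1$, so the first absolute moments converge to $\sqrt{2/\pi}$. ∎

By the definition of $b$,
$$
|b(x)-b(y)|=\max_{u\in\mathcal H,\ \|u\|\le1}\big(u(x)-u(y)\big)\le d(x,y). \tag{10}
$$
Define the remainder and its normalized size by
$$
\mathcal R_s(x,y)=h_s(x,y)-h_s(x,o)\Big(1+\frac{b(x)\cdot b(y)}{2s}\Big),
$$
$$
\omega(s,y)=\sqrt s\,\Big(\|\mathcal R_s(\cdot,y)\|_1+\|\mathcal R_s(\cdot,y)\|_{\infty,\sqrt s}\Big).
$$

**Proposition 4.** *We have $\omega(s,y)\le C|y|$ for all $s>0$ and $y\in X$. For each $y$, $\omega(s,y)\to0$ as $s\to\infty$.*

*Proof.* **Step 1: uniform bounds.** By (7), the function $F=h_{s/2}(\cdot,y)-h_{s/2}(\cdot,o)$ satisfies $\|F\|_1\le C|y|/\sqrt s$. Also $h_s(\cdot,y)-h_s(\cdot,o)=P_{s/2}F$. By (U) and (6),
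$$
|P_{s/2}F(x)|+\sqrt s\,|\nabla P_{s/2}F(x)|\le C\|F\|_1/V(x,\sqrt s).
$$
By (U), (6) and (10), the function $T(x)=h_s(x,o)\,b(x)\cdot b(y)/(2s)$ satisfies
$$
|T(x)|+\sqrt s\,|\nabla T(x)|\le C|y|\,s^{-1/2}G_s(x,o). \tag{11}
$$
Since $\mathcal R_s(\cdot,y)=P_{s/2}F-T$, we obtain $\omega(s,y)\le C|y|$ and
$$
|\nabla_x\mathcal R_s(x,y)|\le\frac{C|y|}{s\,V(x,\sqrt s)}. \tag{12}
$$

**Step 2: duality and compactness.** Fix $y$ and a sequence $s_j\to\infty$. We show that $\sqrt{s_j}\,\|\mathcal R_{s_j}(\cdot,y)\|_1\to0$ along a subsequence. Let $g_j=\operatorname{sign}\mathcal R_{s_j}(\cdot,y)$, and put
$$
v_j=\sqrt{2s_j}\,\big(P_{s_j}g_j-P_{s_j}g_j(o)\big),\qquad\xi_j=\frac{P_{s_j}(g_jb)(o)}{\sqrt{2s_j}}\in\mathbb R^k .
$$
Then
$$
\sqrt{2s_j}\,\|\mathcal R_{s_j}(\cdot,y)\|_1=v_j(y)-\xi_j\cdot b(y). \tag{13}
$$
By (8), $|\nabla v_j|\le1$. By (5), $|\Delta v_j|\le Cs_j^{-1/2}$. By Lemma 3(2), the vectors $\xi_j$ are bounded. Using Lemma 2, pass to a subsequence along which $\xi_j\to\xi$ and $v_j\to v\in\mathcal H$ locally uniformly. Write $v=\eta\cdot b$. By (13), it suffices to prove that $\eta=\xi$.

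**Step 3: first variation.** Let $\zeta\in\mathbb R^k$ and $u=\zeta\cdot b$. Apply (8) to the function $g_j+u/\sqrt{2s_j}$. Since $P_su=u$ and $g_j^2\le1$, we get, for all $z\in X$,
$$
|\nabla(v_j+u)|^2(z)\le1+P_{s_j}F_j(z),\qquad\text{where }F_j=\frac{2g_ju}{\sqrt{2s_j}}+\frac{u^2}{2s_j}. \tag{14}
$$
By the definition of $\xi_j$ and Lemma 3(2),
$$
P_{s_j}F_j(o)\to2\,\xi\cdot\zeta+|\zeta|^2 .
$$
We have $|F_j(x)|\le C_\zeta(1+|x|/\sqrt{s_j})^2$. So (6) and (3) give $|\nabla P_{s_j}F_j|\le C_\zeta s_j^{-1/2}$ on $B(o,\sqrt{s_j})$. Hence the right side of (14) converges locally uniformly to the constant $1+2\xi\cdot\zeta+|\zeta|^2$.

Integrate the gradient bound (14) along a minimizing geodesic between two fixed points, and let $j\to\infty$. It follows that the square of the global Lipschitz constant of $v+u$ is at most that constant. Since $v+u=(\eta+\zeta)\cdot b$, this says
$$
|\eta+\zeta|^2\le1+2\,\xi\cdot\zeta+|\zeta|^2 .
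$$
The terms $|\zeta|^2$ cancel, leaving
$$
|\eta|^2+2(\eta-\xi)\cdot\zeta\le1\qquad\text{for all }\zeta\in\mathbb R^k .
$$
This forces $\eta=\xi$. The sequence $s_j$ was arbitrary, so $\sqrt s\,\|\mathcal R_s(\cdot,y)\|_1\to0$.

**Step 4: the supremum norm.** Let $0<\delta<1$. Compare $\mathcal R_s(x,y)$ with the average of $\mathcal R_s(\cdot,y)$ over $B(x,\delta\sqrt s)$. By (12) and (VD),
$$
\sqrt s\,V(x,\sqrt s)\,|\mathcal R_s(x,y)|\le\delta^{-n}\sqrt s\,\|\mathcal R_s(\cdot,y)\|_1+C\delta|y|
$$
for all $x$. Let $s\to\infty$ and then $\delta\to0$. ∎

## 4. Proof of Theorem A and the Corollary

Put
$$
Z_s(x)=\int\mathcal R_s(x,y)\,d\nu(y),\qquad\bar\omega(s)=\int\omega(s,y)\,d|\nu|(y).
$$
By Proposition 4 and dominated convergence, $\bar\omega$ is bounded and $\bar\omega(s)\to0$ as $s\to\infty$. By Fubini's theorem,
$$
E_r\nu-m\cdot\Phi_r=\int_0^\infty Z_{r^2a}\,\rho(da). \tag{15}
$$

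**Part 1.** We have $V(x,r)\le(1+a^{-n/2})V(x,r\sqrt a)$. Hence, for $p=1$ and $p=\infty$,
$$
r\,\|E_r\nu-m\cdot\Phi_r\|_{p,r}\le\int_0^\infty(1+a^{-n/2})\,a^{-1/2}\,\bar\omega(r^2a)\,\rho(da).
$$
This tends to $0$ by dominated convergence. The other values of $p$ follow from (4).

**Part 2.** The function $u=m\cdot b$ has $\|u\|=|m|$. Since the scalar factor in $\Phi_r$ is positive,
$$
r\,\|m\cdot\Phi_r\|_1=\int_0^\infty\frac{P_{r^2a}|u|(o)}{\sqrt{2r^2a}}\,\frac{\rho(da)}{\sqrt{2a}}.
$$
By Lemma 3, the first fraction is at most $|m|$ and tends to $\sqrt{2/\pi}\,|m|$. So the integral tends to $\kappa|m|$. Now use Part 1.

**Part 3.** Suppose $\operatorname{supp}\nu\subset B(o,L)$, and put $d_x=\max(|x|-L,0)$. For $y\in B(o,L)$, integrate the gradient bound (6) along a minimizing geodesic from $o$ to $y$. Together with (11), this gives, for all $s>0$,
$$
\sqrt s\,V(x,\sqrt s)\,|Z_s(x)|\le C_\nu e^{-cd_x^2/s}.
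$$
The left side is also at most $\bar\omega(s)$. Taking the geometric mean of the two bounds gives
$$
|Z_s(x)|\le C_\nu\frac{\bar\omega(s)^{1/2}\,e^{-cd_x^2/s}}{\sqrt s\,V(x,\sqrt s)}. \tag{16}
$$

Let $\ell=r+|x|\ge4L$. Then $r\ge\ell/4$ or $d_x\ge\ell/2$. In either case, (1) gives
$$
r^{-2}\rho(s/r^2)\,e^{-cd_x^2/s}\le C_J\,r^{2\beta}s^{-1-\beta}\min\big(1,(s/\ell^2)^J\big).
$$
Also $V(x,\ell)/V(x,\sqrt s)\le\max(1,(\ell^2/s)^{n/2})$. Take $J=n/2+2$, insert (16) in (15), and substitute $s=r^2a=\ell^2w$. We obtain
$$
|E_r\nu(x)-m\cdot\Phi_r(x)|\le\frac{C_\nu\,r^{2\beta}}{\ell^{1+2\beta}V(x,\ell)}\int_0^\infty\bar\omega(\ell^2w)^{1/2}\,w^{-3/2-\beta}\min(1,w^2)\,dw .
$$
The integral depends on $(r,x)$ only through $\ell$. It tends to $0$ as $\ell\to\infty$, by dominated convergence. Finally, the lower bounds in (1) and (6) give
$$
\psi_r(x,o)\ge\int_{\ell^2}^{2\ell^2}h_s(x,o)\,r^{-2}\rho(s/r^2)\,ds\ge\frac{c\,r^{2\beta}}{\ell^{2\beta}V(x,\ell)}.
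$$
Dividing the last two estimates proves Part 3. ∎

**Proof of the Corollary.** The formula follows from Part 2 with $\nu=\delta_x-\delta_y$, and the inequality is (10).

Suppose equality holds with $x\neq y$. Then some $u\in\mathcal H$ has $|\nabla u|\le1$ and $u(x)-u(y)=d(x,y)$. The subharmonic function $|\nabla u|^2$ attains its maximum $1$ on a minimizing geodesic from $y$ to $x$, so it is constant. Bochner's formula then gives $\nabla^2u=0$. Hence $X=\mathbb R\times Y$ with first coordinate $u$, and $x,y$ have the same $Y$-component. The converse follows by using the first coordinate in (10). ∎

## 5. Proof of Theorem B

Replacing $\nu$ by $\nu-\nu(X)\delta_o$ changes neither $E_r\nu$ nor $\mathcal N:=\mathcal N_\theta(\nu)$. So we assume $\nu(X)=0$, and then $E_r\nu=K_r\nu$.

**Lemma 5.** *Let $L\ge0$, and let $g_s$, $s>0$, be measurable functions with*
$$
|g_s(x)|\le(\sqrt s+|x|)^\theta\,\mathbf 1_{\{|x|\ge L\sqrt s\}} .
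$$
*Then, with constants independent of $L$, $g_s$ and $\nu$,*
$$
\sup_{s>0}\Big|\int P_sg_s\,d\nu\Big|\le C\int|y|^\theta d|\nu|,\qquad\limsup_{s\to\infty}\Big|\int P_sg_s\,d\nu\Big|\le Ce^{-cL^2}\mathcal N .
$$

*Proof.* Let $v_s=P_sg_s-P_sg_s(o)$, so that $\int P_sg_s\,d\nu=\int v_s\,d\nu$.

For $y\in B(o,\sqrt s/2)$ we have $G_s(x,y)\le CG_s(x,o)$, after changing $c$. So (3) gives
$$
\int G_s(x,y)|g_s(x)|\,d\mu(x)\le Cs^{\theta/2}e^{-cL^2}.
$$
By (H) and (5), on this ball $v_s$ has $\theta$-Hölder seminorm at most $Ce^{-cL^2}$, and $|\Delta v_s|\le Cs^{\theta/2-1}$.

For $|y|\ge\sqrt s/2$, (U) and (3) give $|v_s(y)|\le C(\sqrt s+|y|)^\theta\le C|y|^\theta$. Thus $|v_s(y)|\le C|y|^\theta$ on all of $X$, which proves the first bound. For the second, apply Lemma 2 along a sequence realizing the limit superior. ∎

**Upper bound.** Apply Lemma 5 with $L=0$ and $g_s=s^{\theta/2}\operatorname{sign}P_s\nu$. It shows that $q(s)=s^{\theta/2}\|P_s\nu\|_1$ is bounded, with $\limsup_{s\to\infty}q(s)\le C\mathcal N$. The semigroup property, (U) and (4) give $\|P_s\nu\|_{p,\sqrt s}\le C\|P_{s/2}\nu\|_1$. Therefore
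$$
r^\theta\|K_r\nu\|_{p,r}\le C\int_0^\infty(1+a^{-D/2})\,a^{-\theta/2}\,q(r^2a/2)\,\rho(da).
$$
The reverse Fatou lemma gives the upper bound.

**Lower bound.** Let $u$ be harmonic with $u(o)=0$ and $[u]_\theta\le1$. By Lemma 1, $P_su=u$. Hence, for $A\ge1$,
$$
\int_{B(o,Ar)}u\,K_r\nu\,d\mu=\int u\,d\nu-\int_0^\infty\!\!\int_XP_{r^2a}\big(u\mathbf 1_{\{|x|\ge Ar\}}\big)\,d\nu\,\rho(da).
$$
For each fixed $a$, Lemma 5 applies to the inner integral with $s=r^2a$ and $L=A/\sqrt a$. By the reverse Fatou lemma, the absolute value of the double integral has limit superior at most
$$
C\mathcal N\int e^{-cA^2/a}\rho(da).
$$
Choose $A$, independently of $u$ and $\nu$, so that this is at most $\mathcal N/2$. Since $|u|\le(Ar)^\theta$ on $B(o,Ar)$,
$$
\liminf_{r\to\infty}\,(Ar)^\theta\int_{B(o,Ar)}|K_r\nu|\,d\mu\ge\int u\,d\nu-\frac{\mathcal N}2 .
$$
Take the supremum over $u$ and apply (4). ∎

## 6. Proof of Theorem C

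As before, we may assume $\nu(X)=0$.

**Formula (2).** If $u$ is harmonic and $|u|\le1$, then $P_su=u$ by Lemma 1. So
$$
\int u\,d\nu=\int u\,K_r\nu\,d\mu\le\|K_r\nu\|_1\qquad\text{for every } r.
$$

Conversely, let $r_j\to\infty$ realize $\limsup\|K_r\nu\|_1$, and put $u_j=K_{r_j}(\operatorname{sign}K_{r_j}\nu)$. Then $|u_j|\le1$ and $\int u_j\,d\nu=\|K_{r_j}\nu\|_1$. Extend the density of $\rho$ by zero to $\mathbb R$. For each $\tau>0$, continuity of translations in $L^1(\mathbb R)$ gives
$$
\sup_X|P_\tau u_j-u_j|\le\int_{\mathbb R}|\rho(a-\tau/r_j^2)-\rho(a)|\,da\longrightarrow0 .
$$
Pass to a subsequence with $u_j\to\tilde u$ in the weak-$*$ topology of $L^\infty$. For each $\tau>0$ we have $P_\tau u_j\to P_\tau\tilde u$ pointwise, and hence $u_j\to P_\tau\tilde u$ pointwise. So $u=P_\tau\tilde u$ does not depend on $\tau$. It solves the heat equation, so it is harmonic, and $|u|\le1$. By dominated convergence, $\|K_{r_j}\nu\|_1\to\int u\,d\nu$. This proves (2).

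Now assume (VD) and (U).

**From $L^1$ to $L^p$.** Suppose $\|K_r\nu\|_1\to0$. For small $\delta>0$, write
$$
K_r\nu=\int_{a\le2\delta}P_{r^2a}\nu\,\rho(da)+P_{\delta r^2}K_r'\nu,\qquad K_r'\nu=\int_{a>2\delta}P_{r^2(a-\delta)}\nu\,\rho(da).
$$
Up to a constant factor, $K'_r$ is an operator of the same type as $K_r$. The right side of (2) does not depend on $\rho$, so $\|K'_r\nu\|_1\to0$. By (U) and (VD),
$$
\|K_r\nu\|_{\infty,r}\le C|\nu|(X)\int_{a\le2\delta}a^{-D/2}\rho(da)+C\delta^{-D/2}\|K'_r\nu\|_1 .
$$
Let $r\to\infty$ and then $\delta\to0$. This settles $p=\infty$, and (4) gives the other values of $p$.

**From $L^p$ to $L^1$.** Suppose $\|K_r\nu\|_{p,r}\to0$ for some $p$. By (4), $\int_{B(o,Ar)}|K_r\nu|\,d\mu\to0$ for each $A\ge1$. By (3),
$$
\int_{|x|\ge Ar}|K_r\nu|\,d\mu\le|\nu|\big(\{|y|>Ar/2\}\big)+C|\nu|(X)\int e^{-cA^2/a}\rho(da).
$$
Let $r\to\infty$ and then $A\to\infty$. ∎

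## 7. The remainder in Theorem A cannot be improved by a fixed power

**Proposition 6.** *For every $\varepsilon>0$ there are a complete surface of nonnegative curvature with $k=0$, and a function $f\in C_c^\infty$ of mass zero, such that $r^{1+\varepsilon}\|K_rf\|_1\to\infty$.*

*Proof.* Fix $\lambda\in(1,1+\varepsilon)$. On $\mathbb R^2$ take the metric $dq^2+\phi(q)^2d\vartheta^2$, where $\phi$ is smooth and concave, $\phi(q)=q$ near $0$, and $\phi'=1/\lambda$ for large $q$. Its curvature $-\phi''/\phi$ is nonnegative.

Put $U(q)=\exp\int_1^q d\tau/\phi(\tau)$, so that $U(q)\asymp q^\lambda$ at infinity. The $j$-th angular Fourier mode of an entire harmonic function is a multiple of $U^{|j|}e^{ij\vartheta}$. Since $\lambda>1$, it follows that $k=0$.

Let $u=U(q)\cos\vartheta$, which is harmonic. Let $f=\chi(q)\cos\vartheta$, where $0\le\chi\in C_c^\infty(0,\infty)$ is not identically zero. By Lemma 1,
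$$
\int u\,P_sf\,d\mu=\int uf\,d\mu>0 .
$$
By (3), the region $q\ge\sqrt s\log s$ contributes $o(1)$ to the left side. Hence $\|P_sf\|_1\ge c(\sqrt s\log s)^{-\lambda}$ for large $s$.

The function $P_sf$ is odd under the reflection $\vartheta\mapsto\pi-\vartheta$. On $\{\cos\vartheta>0\}$ it is a bounded solution of the heat equation with zero boundary values and nonnegative initial values. By optional stopping it is nonnegative there. So $P_sf$ has the sign of $\cos\vartheta$ for every $s$, and there is no cancellation in the subordination integral:
$$
\|K_rf\|_1=\int_0^\infty\|P_{r^2a}f\|_1\,\rho(da).
$$
Restricting $a$ to a compact subinterval of $(0,\infty)$ of positive $\rho$-measure gives $\|K_rf\|_1\ge c\,(r\log r)^{-\lambda}$ for large $r$. Since $\lambda<1+\varepsilon$, the claim follows. ∎
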